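\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On long binary words avoiding Zimin patterns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zimin patterns are given by $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$.
Let $f(n,k)$ be the least length at which every word over $k$ letters has an infix that is the image of $Z_n$ under a non-erasing morphism.
Carayol and G\"oller proved that $f(n,2)$ exceeds a tower of $n-3$ twos.
We give a one-page proof of their theorem. The witnesses are the prefixes of a single explicit infinite word, obtained by interleaving de Bruijn words.
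As a further result, an independent counting argument raises the height of the tower to $n-1$. By the recently computed value of $f(4,2)$, this height is best possible.
\end{abstract}

\section{Introduction}

A pattern is a word whose letters are regarded as variables. A word matches a pattern if it arises from the pattern when every variable is replaced by a non-empty word, and it encounters the pattern if one of its infixes matches it. Thus \emph{onion} matches $xyx$, and \emph{opinion} encounters $xyx$ without matching it. A pattern is unavoidable if, for each finite alphabet, only finitely many words fail to encounter it.

Bean, Ehrenfeucht and McNulty \cite{BEM} and Zimin \cite{Zimin} characterized the unavoidable patterns. Among the patterns with $n$ variables, they are those that are encountered in the Zimin pattern $Z_n$, where
\[
Z_1=x_1\qquad\text{and}\qquad Z_{n+1}=Z_n\,x_{n+1}\,Z_n .
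\]
The quantitative side of this theorem is measured by $f(n,k)$, the least $\ell$ such that all words of length $\ell$ over $k$ letters encounter $Z_n$. For two letters the known values are the following \cite{CR,Gruznov}.
\[
\begin{array}{|c|c|c|c|c|}
\hline
n&1&2&3&4\\ \hline
f(n,2)&1&5&29&18615\\ \hline
\end{array}
\]
In general, Cooper and Rorabaugh \cite{CR} bounded $f(n,k)$ from above by a tower of $n-1$ copies of $2k+1$, and from below by a doubly-exponential function of $n$. Carayol and G\"oller showed that the growth is of tower type already for $k=2$. To state their result, let $\tau(0)=1$ and $\tau(n+1)=2^{\tau(n)}$.

\begin{theorem}[Carayol/G\"oller \cite{CG}]\label{T main}
For all $n\geq 4$, \ $f(n,2)>\tau(n-3)$.
\end{theorem}

\medskip\noindent
{\bf Our contributions.}
Our main contribution is a short proof of Theorem~\ref{T main} which, like the original one, exhibits the words. We build an infinite binary word $W$ in which an infix of length $\ell_j$ determines its own position modulo $\ell_{j+1}$, where $\ell_{j+1}$ is exponential in $\ell_j$. An infix matching $Z_{n+1}$ contains two copies of an infix matching $Z_n$, so each step from $n$ to $n+1$ costs one exponential in length. The only tool is the existence of de Bruijn words, and the whole proof is in Section~\ref{S word}.

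If explicit words are not required, an argument of about the same length gives more.

\begin{theorem}\label{T count}
For all $n\geq 2$, \ $f(n,2)>\tau(n-1)$.
\end{theorem}

To our knowledge this bound is new. It also contains the other lower bound on $f$ in \cite{CG}, namely $f(n,2n-1)>\tau(n-1)$. Together with the value of $f(4,2)$ it yields $\tau(n-1)<f(n,2)<\tau(n)$ for all $n\geq4$.

\medskip\noindent
{\bf Comparison with \cite{CG} and \cite{CFS}.}
We know of two earlier proofs of a tower bound for $f(n,2)$. Carayol and G\"oller first bound the Zimin patterns encountered in Stockmeyer's nested counters, over an alphabet that grows with $n$. They then encode the counters in binary, prove that most infixes of encoded words have a unique parse, and redo the induction by a case analysis whose base is checked by computer. Conlon, Fox and Sudakov \cite[Theorem~1.2]{CFS} independently obtained $f(n,2)\geq\tau(n-4)$. They concatenate words of one level, separated by long runs of ones, to form the next level, and they maintain five invariants.

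In both proofs most of the work concerns the ways in which a Zimin pattern can lie across a separator between two blocks. We interleave the levels instead of nesting them. One fixed marker $001$ then serves all levels, and the induction is about divisibility of distances and does not mention patterns. No encoding, overlap analysis or computer check remains.

\medskip\noindent
{\bf Origin of the ingredients.}
The idea of avoiding Zimin patterns by keeping equal infixes far apart is from \cite[Section~3]{CFS}, where it is combined with the local lemma for alphabets that are large in terms of $n$. Much earlier, Beck \cite{Beck} had used the local lemma to show that there is an infinite binary word in which all sufficiently long equal infixes are exponentially far apart. Combining the two gives a non-explicit bound $f(n,2)>\tau(n-C)$, with $C$ depending on the threshold in Beck's theorem. We use neither result.

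That each level supplies the addresses for the next is the principle of the counters in \cite{CG}. Filling arithmetic progressions with periodic words is the Toeplitz construction of Jacobs and Keane \cite{JK}. Locating a window by means of markers or an interleaved de Bruijn word is familiar in coding theory, see for instance \cite{SV,WHS}. The counting scheme of Section~\ref{S height} is that of Rosenfeld \cite{Rosenfeld}, which on words is close to the power series method of Bell and Goh \cite{BG}.

\medskip\noindent
{\bf Organization of the paper.}
Section~\ref{S prelim} fixes the notation and recalls two facts. Theorem~\ref{T main} is proved in Section~\ref{S word}. Section~\ref{S height}, which is independent of it, proves Theorem~\ref{T count} and the matching upper bound. Section~\ref{S conclusion} states an open question.

\section{Preliminaries}\label{S prelim}

Positions in a finite or infinite word are numbered from $1$. An \emph{infix} is a finite block of consecutive letters, and $|\alpha|$ denotes the length of $\alpha$. The \emph{distance} between two occurrences of an infix is the difference of their starting positions. A word \emph{avoids} a pattern if it does not encounter it. Prefixes of such a word avoid the pattern too, so a single binary word of length $\ell$ avoiding $Z_n$ shows that $f(n,2)>\ell$.

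The definition of $Z_n$ immediately gives the following.

\begin{fact}\label{F Zimin}
A word matching $Z_n$ has length at least $2^n-1$. A word matching $Z_{n+1}$ has the form $\alpha\beta\alpha$, where $\alpha$ matches $Z_n$ and $\beta$ is non-empty.
\end{fact}

\begin{fact}[de Bruijn \cite{dB}]\label{F dB}
For every $s\geq2$ there is an infinite binary word $B_s$ whose infixes of length $s$ at positions $p$ and $q$ are equal if, and only if, $p\equiv q\pmod{2^s}$.
\end{fact}

\begin{proof}
View each binary word of length $s$ as an edge from its prefix of length $s-1$ to its suffix of length $s-1$. The resulting graph is strongly connected and all in- and out-degrees are $2$, so it has an Euler circuit. Go around this circuit forever, recording the first letter of each edge. The $s$ letters recorded from any edge onwards spell that edge.
\end{proof}

For definiteness, let $B_s$ be the lexicographically least such word.

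\section{Zimin patterns in interleaved de Bruijn words}\label{S word}

We define the word $W$ in Section~\ref{S def}. In Section~\ref{S far} we show that its repeated infixes are far apart, and deduce Theorem~\ref{T main}.

\subsection{Interleaving \`a la Toeplitz}\label{S def}

For $j\geq0$ define
\[
s_0=6,\qquad s_{j+1}=2^{s_j-1},\qquad m_j=5\cdot2^j,\qquad \ell_j=m_js_j .
\]
Thus $\ell_0=30$, $\ell_1=320$, $\ell_2=20\cdot 2^{31}$, and in general
\begin{equation}\label{E ell}
\ell_{j+1}=m_j\,2^{s_j}.
\end{equation}
\emph{Track $0$} is the set of positions congruent to $4$ modulo $5$. For $j\geq1$, \emph{track $j$} is the set of odd multiples of $5\cdot2^{j-1}$. So each track $j\geq 0$ is a residue class modulo $m_j$, and the tracks $1,2,3,\dots$ partition the positive multiples of $5$.

\begin{definition}
The infinite binary word $W$ has the letters $0,0,1$ at the positions congruent to $1,2,3$ modulo $5$, respectively. For every $j\geq 0$, its letters on track $j$, read from left to right, spell $B_{s_j}$.
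\end{definition}

If $a_i,b_i,c_i,e_i$ denote the $i$-th letters of $B_{s_0},B_{s_1},B_{s_2},B_{s_3}$, then
\[
W=001\,a_1b_1\;\;001\,a_2c_1\;\;001\,a_3b_2\;\;001\,a_4e_1\;\;001\,a_5b_3\;\;001\,a_6c_2\;\cdots
\]

\subsection{Repeated infixes are far apart}\label{S far}

\begin{lemma}\label{L far}
Let $j\geq0$. If an infix $\alpha$ of $W$ with $|\alpha|\geq\ell_j$ has two occurrences at distance $d$, then $\ell_{j+1}$ divides $d$.
\end{lemma}

\begin{proof}
We use induction on $j$, and first show that $m_j$ divides $d$. For $j\geq1$ this follows from the induction hypothesis, by which $\ell_j=m_js_j$ divides $d$. For $j=0$, note that $001$ occurs in $W$ exactly at the positions congruent to $1$ modulo $5$: at the other four residues one reads $01{*}$, $1{*}{*}$, ${*}{*}0$ and ${*}00$, where $*$ stands for an arbitrary letter. As $|\alpha|\geq30$, the word $\alpha$ contains $001$, and so $m_0=5$ divides $d$.

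Since $|\alpha|\geq m_js_j$, the first occurrence of $\alpha$ covers $s_j$ successive positions of track $j$. Adding $d$ to these positions moves them $d/m_j$ places along the same track, and the letters found there are the same. Hence an infix of $B_{s_j}$ of length $s_j$ has two occurrences at distance $d/m_j$. By Fact~\ref{F dB}, $2^{s_j}$ divides $d/m_j$, and \eqref{E ell} finishes the proof.
\end{proof}

\begin{lemma}\label{L long}
For all $j\geq0$, every infix of $W$ matching $Z_{j+5}$ is longer than $\ell_j$.
\end{lemma}

\begin{proof}
For $j=0$ such an infix has length at least $31>\ell_0$. Assume the statement for $j$. An infix matching $Z_{j+6}$ has the form $\alpha\beta\alpha$ with $\alpha$ matching $Z_{j+5}$, so $|\alpha|>\ell_j$. The two copies of $\alpha$ are at distance $|\alpha\beta|$. By Lemma~\ref{L far} this is a positive multiple of $\ell_{j+1}$, so $|\alpha\beta\alpha|>\ell_{j+1}$.
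\end{proof}

\begin{proof}[Proof of Theorem~\ref{T main}]
We show that the prefix of $W$ of length $\tau(n-3)$ avoids $Z_n$. For $n=4$ it has length $2$ and there is nothing to prove. For $n\geq5$, by Lemma~\ref{L long}, it suffices to check that $\ell_{n-5}\geq\tau(n-3)$. In fact $s_j\geq\tau(j+2)+2$ for all $j$: equality holds for $j=0$, and inductively $s_{j+1}=2^{s_j-1}\geq2\tau(j+3)\geq\tau(j+3)+2$.
\end{proof}

\section{The height of the tower}\label{S height}

In Section~\ref{S lower} we replace the construction of $W$ by a count and gain two exponentials. In Section~\ref{S upper} we observe that a third cannot be gained.

\subsection{A lower bound via counting}\label{S lower}

For $n\geq4$ let $L_n=\frac32\tau(n-1)$, so that $L_4=24$. Call a binary word \emph{good} if, for all $n\geq4$, each of its infixes matching $Z_n$ is longer than $L_n$. Prefixes of good words are good. Let $c_m$ be the number of good words of length $m$, so $c_0=1$, and put $c_m=0$ for $m<0$.

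We need the following sharper form, for $Z_4$, of an estimate from \cite{CR}.

\begin{lemma}\label{L Z4}
At most $2^\ell/889$ binary words of length $\ell$ match $Z_4$.
\end{lemma}

\begin{proof}
The variables $x_1,x_2,x_3,x_4$ occur $8,4,2,1$ times in $Z_4$. Fix the lengths $a,b,c\geq1$ of the images of the first three, which fixes the length of the fourth. Then $7a+3b+c$ of the $\ell$ letters are copies of specified earlier letters. The number of words is therefore at most
\[
\sum_{a,b,c\geq1}2^{\ell-7a-3b-c}=\frac{2^\ell}{127\cdot7\cdot1}=\frac{2^\ell}{889}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L growth}
Let $\lambda=1.9$. Then $c_{m+1}\geq\lambda c_m$ for all $m\geq0$.
\end{lemma}

\begin{proof}
By induction on $m$ we may assume that $c_{m-i}\leq\lambda^{-i}c_m$ for all $i\geq0$. Consider the $2c_m$ words $w$ obtained by appending a letter to a good word of length $m$. If $w$ is not good, then for some $n\geq4$ it has a suffix $v$ that matches $Z_n$ and has length at most $L_n$. We show that this happens for at most $0.1\,c_m$ words $w$.

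\medskip\noindent
{\bf Case 1: $n=4$.}
The length $\ell$ of $v$ lies between $15$ and $24$, and $v$ is preceded by a good word of length $m+1-\ell$. By Lemma~\ref{L Z4} and $(2/\lambda)^{23}<3.3$, the number of such $w$ is at most
\[
\sum_{\ell=15}^{24}\frac{2^\ell}{889}\,\lambda^{1-\ell}c_m\;\leq\;\frac{20}{889}\Bigl(\frac2\lambda\Bigr)^{23}c_m\;\leq\;0.075\,c_m .
\]

\noindent
{\bf Case 2: $n\geq5$.}
Write $v=\alpha\beta\alpha$ with $\alpha$ matching $Z_{n-1}$. The first copy of $\alpha$ lies in the good prefix of length $m$, so $|\alpha|\geq L_{n-1}+1$. Hence each of the last $L_{n-1}+1$ letters of $w$ repeats the letter $d=|\alpha\beta|$ places before it, where $1\leq d\leq L_n$. So $w$ is determined by $d$ and by its prefix of length $m-L_{n-1}$, which is good. With $t=\tau(n-2)$, the number of such $w$ for a given $n$ is at most
\[
L_n\,\lambda^{-L_{n-1}}c_m\;=\;\tfrac32\bigl(2\lambda^{-3/2}\bigr)^{t}c_m\;\leq\;\tfrac32\cdot0.77^{\,t}\,c_m .
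\]
As $n$ ranges over $5,6,\dots$, the exponent $t$ takes the distinct values $16,65536,\dots$. Since $0.77^{16}<0.016$, the total is at most
\[
\tfrac32\Bigl(0.77^{16}+\sum_{t\geq65536}0.77^{\,t}\Bigr)c_m\;\leq\;0.025\,c_m .
\]

Together the two cases give $c_{m+1}\geq(2-0.075-0.025)\,c_m=\lambda c_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T count}]
By Lemma~\ref{L growth} there are good words of every length. For $n\geq4$, a good word of length $L_n>\tau(n-1)$ avoids $Z_n$. For $n=2$ and $n=3$ we have $f(n,2)\geq2^n-1>\tau(n-1)$.
\end{proof}

\subsection{A matching upper bound}\label{S upper}

We quote two results, which are used only in this subsection. The first is the pigeonhole inequality from the proof of \cite[Theorem~1.1]{CR}: if $F=f(n,2)$, then
\[
f(n+1,2)\leq(F+1)(2^F+1)-1 .
\]
The second is Gruznov's computer-assisted theorem that $f(4,2)=18615$ \cite[Theorem~1.1]{Gruznov}.

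\begin{corollary}
For all $n\geq4$, \ $\tau(n-1)<f(n,2)<\tau(n)$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{T count}. For the upper bound we show $f(n,2)\leq\tau(n)/2$ by induction. For $n=4$ this reads $18615\leq32768$. If $F=f(n,2)\leq\tau(n)/2$, then, as $F\geq15$,
\[
f(n+1,2)\leq(F+2)\,2^F\leq2^{2F-1}\leq\tau(n+1)/2.\qedhere
\]
\end{proof}

\section{Conclusion}\label{S conclusion}

The tower-type growth of $f(n,2)$ follows from one property of one word: its long infixes recur only at exponentially large distances. Interleaved de Bruijn words have this property and give the height $n-3$ of \cite{CG}, while counting gives the optimal height $n-1$. We leave open whether a word with a description as short as that of $W$ attains the height $n-1$.

\end{document}
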